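# A short self-contained proof of the Ejiri–Xu–Gu rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Gu classified the compact submanifolds with parallel mean curvature in a space form that satisfy $\mathrm{Ric}\ge (n-2)(c+H^2)>0$. Their proof is a reduction to the minimal case, which rests on four earlier papers. We prove the whole theorem, including the minimal case and dimension three, directly from the Gauss, Codazzi and Ricci equations. No rigidity, codimension-reduction or vanishing theorem is used.

## 1. Introduction

Let $F^{n+p}(c)$ be the complete simply connected space form of curvature $c\in\mathbb R$, and let $S^d(\rho)$ be the sphere of radius $\rho$. Manifolds are connected and have no boundary.

**Theorem (Xu–Gu [10]).** *Let $f:M^n\to F^{n+p}(c)$, $n\ge3$, be an isometric immersion of a compact manifold with parallel mean curvature vector $\xi$. Put $H=|\xi|$ and $k=c+H^2$. Suppose that $k>0$ and*
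$$\mathrm{Ric}\ge (n-2)k .$$
*Then $f$ is an embedding, and its image is congruent to one of the following:*

1. *a totally umbilic sphere $S^n(1/\sqrt k)$;*
2. *the Clifford hypersurface $S^m(1/\sqrt{2k})\times S^m(1/\sqrt{2k})$ of a totally umbilic $S^{n+1}(1/\sqrt k)$, with $n=2m$;*
3. *$\mathbb CP^2$ with holomorphic sectional curvature $4k/3$, in its standard minimal embedding in a totally umbilic $S^7(1/\sqrt k)$.*

*In particular, if $\mathrm{Ric}>(n-2)k$, then the first case holds.*

The statement in [10] also assumes that $M$ is oriented. We do not need this.

### Previous proofs

The simplest proof known to me is that of Xu and Gu [10]. They show by a Bochner argument that $M$ is pseudo-umbilical. Yau's reduction theorem [12] then makes $M$ a minimal submanifold of a sphere. Finally they quote the minimal case, which combines three results:

- Ejiri's theorem [3], for simply connected $M$ and $n\ge4$;
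- the separate treatment of $n=3$ by Shen [7] and Li [6];
- the vanishing theorem for $\pi_1(M)$ of Xu and Tian [11].

Chen and Wei [1] follow the same reduction under integral curvature bounds. Dajczer and Vlachos [2], for $n\ge4$, and Ge, Tao and Zhou [4], for $n\ge5$, drop the assumption that $\xi$ is parallel. Both papers require $c\ge0$, use the Lawson–Simons theory of stable currents [5], and identify the sphere only up to homeomorphism. The proof in [2] also uses Ejiri's theorem.

### What is new

The contribution is a direct proof that uses none of these results. There are three main simplifications.

- **One integral formula covers every $n\ge3$.** Ejiri's estimate can be written as a sum of squares, with a coefficient that is negative when $n=3$. We show that the resulting matrix inequality is nevertheless true for $n=3$, by the triangle inequality (Lemma 2). This replaces [6, 7].
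- **The equality case reduces to linear equations.** We reuse, untraced, the commutation formula whose trace is Simons' identity. It gives the equations $t_\alpha^2+2t_\beta^2=1$, which determine the codimension and the second fundamental form of $\mathbb CP^2$ at once (Lemma 3).
- **The only global step is ODE uniqueness.** We compare $M$ with the model directly in $F^{n+p}(c)$. This removes the need for [11, 12]. Simple connectivity and the reduction of codimension become consequences.

Several ideas are borrowed, and each is proved in full below. Formula (4) is Simons' identity [8], adapted to parallel mean curvature. Lemma 1 is Xu and Gu's Bochner step, with its estimate reduced to the average of two Cauchy–Schwarz inequalities. The case $n\ge4$ of Lemma 2 is Ejiri's estimate with the remainder kept. The ODE argument goes back to Strübing [9].

## 2. The commutation formula

Since $H$ is constant, we may rescale so that $c+H^2=1$.

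For matrices, write $\langle X,Y\rangle=\operatorname{tr}X^{T}Y$, let $X^\circ$ be the traceless part of $X$, and put
$$\Gamma(X,Y)=\langle X,Y\rangle^2+|[X,Y]|^2 .$$

Let $h$ be the second fundamental form and $\phi=h-\langle\cdot,\cdot\rangle\xi$ its traceless part. For a normal vector $\nu$, define the traceless symmetric operator $A_\nu$ by $\langle A_\nu u,v\rangle=\langle\phi(u,v),\nu\rangle$. Given orthonormal tangent and normal bases $(e_i)$ and $(\nu_\alpha)$, put
$$\phi_{ij}=\phi(e_i,e_j),\qquad A_\alpha=A_{\nu_\alpha},\qquad B=A_\xi,\qquad Q=\sum_\alpha A_\alpha^2 .$$
Thus $B_{ii}=\langle\phi_{ii},\xi\rangle$, $Q_{ii}=\sum_j|\phi_{ij}|^2$ and $\operatorname{tr}Q=|\phi|^2$.

By the Gauss equation, the sectional curvatures are
$$K_{ij}=1+B_{ii}+B_{jj}+\langle\phi_{ii},\phi_{jj}\rangle-|\phi_{ij}|^2\qquad(i\ne j).\tag{1}$$
Summing over $j\neq i$ gives $\mathrm{Ric}=(n-1)I+(n-2)B-Q$. The hypothesis and its trace therefore read
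$$Q\le I+(n-2)B,\qquad |\phi|^2\le n.\tag{2}$$

Since $\xi$ is parallel, $\nabla\phi=\nabla h$, and this tensor is totally symmetric by the Codazzi equation. With the convention $R(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$, we get
$$
\begin{aligned}
(\nabla^2_{jj}\phi)_{ii}-(\nabla^2_{ii}\phi)_{jj}
&=(\nabla^2_{ji}\phi-\nabla^2_{ij}\phi)_{ij}\\
&=R^\perp(e_j,e_i)\phi_{ij}-\phi(R(e_j,e_i)e_i,e_j)-\phi(e_i,R(e_j,e_i)e_j).
\end{aligned}
$$
Fix a point and a normal vector $\nu$, and choose the basis so that $A_\nu e_i=a_ie_i$. The Ricci equation says that $\langle R^\perp(u,v)\eta,\nu\rangle=\langle[A_\eta,A_\nu]u,v\rangle$. So for $i\ne j$ the three terms on the right have inner products with $\nu$ equal to $(a_j-a_i)|\phi_{ij}|^2$, $-a_jK_{ij}$ and $a_iK_{ij}$. Using (1), we obtain
$$
\begin{gathered}
\big\langle(\nabla^2_{jj}\phi)_{ii}-(\nabla^2_{ii}\phi)_{jj},\nu\big\rangle=(a_i-a_j)\,\kappa_{ij},\\
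\text{where}\quad\kappa_{ij}=1+B_{ii}+B_{jj}+\langle\phi_{ii},\phi_{jj}\rangle-2|\phi_{ij}|^2 .
\end{gathered}\tag{3}
$$
This holds trivially for $i=j$ as well.

Multiply (3) by $a_i$ and sum over $i,j$. Because $\phi$ is traceless, the left side becomes $\langle(\Delta\phi)_\nu,A_\nu\rangle$, where $(\Delta\phi)_\nu=\langle\Delta\phi,\nu\rangle$. The right side becomes $\frac12\sum_{i,j}(a_i-a_j)^2\kappa_{ij}$. Since $\sum a_i$, $\sum B_{ii}$ and $\sum\phi_{ii}$ all vanish, this equals
$$n\sum_i a_i^2+n\sum_i a_i^2B_{ii}-\Big|\sum_i a_i\phi_{ii}\Big|^2-\sum_{i,j}(a_i-a_j)^2|\phi_{ij}|^2 .$$
We have proved Simons' identity in the form
$$\langle(\Delta\phi)_\nu,A_\nu\rangle=n|A_\nu|^2+n\operatorname{tr}(BA_\nu^2)-\sum_\beta\Gamma(A_\nu,A_\beta).\tag{4}$$

## 3. The second fundamental form is parallel

**Lemma 1.** $B=0$.

*Proof.* Since $\xi$ is parallel, $(\Delta\phi)_\xi=\Delta B$, and $[B,A_\beta]=0$ by the Ricci equation. At a given point, let $Be_i=b_ie_i$ and $w=\sum b_i\phi_{ii}$. Then (4) with $\nu=\xi$ gives
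$$\tfrac12\Delta|B|^2=|\nabla B|^2+n\sum b_i^2+n\sum b_i^3-|w|^2.\tag{5}$$
By (2), $|\phi_{ii}|^2\le1+(n-2)b_i$. Apply Cauchy–Schwarz in two ways:
$$|w|^2\le n\sum b_i^2|\phi_{ii}|^2\le n\sum b_i^2+n(n-2)\sum b_i^3,\tag{6}$$
$$|w|^2\le\Big(\sum b_i^2\Big)\Big(\sum|\phi_{ii}|^2\Big)\le n\sum b_i^2 .$$
Averaging these with weights $\frac1{n-2}$ and $\frac{n-3}{n-2}$ gives $|w|^2\le n\sum b_i^2+n\sum b_i^3$. Integrating (5) over $M$ now forces equality throughout (6) at every point.

By the first equality in (6), the vector $b_i\phi_{ii}$ is independent of $i$. So is its inner product with $\xi$, which is $b_i^2$. Suppose this common value is nonzero. Then $|\phi_{ii}|^2$ is independent of $i$, and it equals $1+(n-2)b_i$ by the second equality in (6). So all the $b_i$ are equal and nonzero, contradicting $\operatorname{tr}B=0$. ∎

Now (2) says that $0\le Q\le I$. Summing (4) over an orthonormal normal basis gives
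$$\tfrac12\Delta|\phi|^2=|\nabla\phi|^2+n\operatorname{tr}(Q-Q^2)+D,\qquad D:=n|Q|^2-\sum_{\alpha,\beta}\Gamma(A_\alpha,A_\beta).\tag{7}$$
At any given point, choose the normal basis to diagonalize the quadratic form $\nu\mapsto|A_\nu|^2$, and let $r$ be the rank of this form. After reordering, $A_1,\dots,A_r$ are nonzero and mutually orthogonal, and $A_\alpha=0$ for $\alpha>r$.

**Lemma 2.** *Let $A_1,\dots,A_r$ be nonzero, mutually orthogonal, traceless symmetric $n\times n$ matrices, with $n\ge3$. Define $Q$ and $D$ as above. Then $D\ge0$. If $D=0$ and $r\ge1$, then:*

- *for $n\ge4$, every $A_\alpha A_\beta+A_\beta A_\alpha$ is scalar, and for $n\ge5$ the $A_\alpha$ also commute;*
- *for $n=3$, $Q$ is not scalar.*

*Proof.* Note that $|Q|^2=\sum_{\alpha,\beta}|A_\alpha A_\beta|^2$.

*The case $n\ge4$.* For symmetric $X,Y$, split $XY$ into its scalar, skew and traceless symmetric parts:
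$$|XY|^2=\tfrac1n\langle X,Y\rangle^2+\tfrac14|[X,Y]|^2+\tfrac14|(XY+YX)^\circ|^2 .$$
Hence
$$4D=\sum_{\alpha,\beta}\Big(n\,|(A_\alpha A_\beta+A_\beta A_\alpha)^\circ|^2+(n-4)\,|[A_\alpha,A_\beta]|^2\Big),$$
which proves all the claims in this case.

*The case $n=3$.* By Cayley–Hamilton, a traceless symmetric $3\times3$ matrix $Z$ satisfies $\operatorname{tr}Z^4=\frac12|Z|^4$. Equivalently, $|(Z^2)^\circ|=|Z|^2/\sqrt6$. Put $Z=X+tY$ and compare the coefficients of $t^2$:
$$4|XY|^2+2\operatorname{tr}(XYXY)=|X|^2|Y|^2+2\langle X,Y\rangle^2 .$$
Since $|[X,Y]|^2=2|XY|^2-2\operatorname{tr}(XYXY)$, it follows that
$$\Gamma(X,Y)=6|XY|^2-|X|^2|Y|^2-\langle X,Y\rangle^2 .$$
Writing $s_\alpha=|A_\alpha|^2$, we get
$$D=\sum s_\alpha^2+(\operatorname{tr}Q)^2-3|Q|^2=\sum s_\alpha^2-3|Q^\circ|^2.\tag{8}$$

Extend the matrices $E_\alpha=A_\alpha/|A_\alpha|$ to an orthonormal basis $E_1,\dots,E_5$ of the traceless symmetric matrices. Put $s_\alpha=0$ for $\alpha>r$, and order the basis so that $s_1\ge\dots\ge s_5$. The sum $\sum E_\alpha^2$ does not depend on the orthonormal basis. It is therefore invariant under orthogonal conjugation, and so it is scalar. Thus
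$$Q^\circ=\sum_{\alpha=1}^5(s_\alpha-s_3)(E_\alpha^2)^\circ .$$
By the triangle inequality,
$$\sqrt6\,|Q^\circ|\le\sum_{\alpha=1}^5|s_\alpha-s_3|=s_1+s_2-s_4-s_5\le s_1+s_2 .$$
So $3|Q^\circ|^2\le\frac12(s_1+s_2)^2\le s_1^2+s_2^2$, and $D\ge0$ by (8). If $Q$ is scalar and $r\ge1$, then (8) gives $D>0$. ∎

All three terms on the right of (7) are nonnegative. Integrating over $M$ gives
$$\nabla h=\nabla\phi=0,\qquad Q^2=Q,\qquad D=0.\tag{9}$$

## 4. The second fundamental form at a point

Fix $x\in M$, and let $r$ be the rank defined above.

**Lemma 3.** *Either $r=0$, or $r=1$ and $n$ is even, or $r=3$ and $n=4$. If $H>0$, then $p\ge r+1$. In suitable orthonormal bases, the components of $h$ at $x$ depend only on $n$, $r$ and $H$.*

*Proof.* We have $0=B=\sum_{\alpha\le r}\langle\xi,\nu_\alpha\rangle A_\alpha$, so $\xi$ is orthogonal to $\nu_1,\dots,\nu_r$. If $H>0$, then $p\ge r+1$ and we may take $\nu_{r+1}=\xi/H$. It remains to determine $A_1,\dots,A_r$ when $r\ge1$.

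Suppose that $n=3$. By (9) and Lemma 2, $\mathrm{Ric}=2I-Q$ is parallel and not scalar. It therefore has a simple eigenvalue, and a local unit eigenvector field $e$ for this eigenvalue is parallel. Then $\mathrm{Ric}(e,e)=0$, contradicting $\mathrm{Ric}\ge1$.

So $n\ge4$. By Lemma 2 and the orthogonality of the $A_\alpha$, we can write $A_\alpha=t_\alpha P_\alpha$ with $t_\alpha>0$ and
$$P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I\qquad(\alpha,\beta\le r).\tag{10}$$
The equation $Q^2=Q$ gives $\sum t_\alpha^2=1$.

If $r=1$, then $A_1$ is a traceless symmetric involution. So $n=2m$, and $A_1=\operatorname{diag}(I_m,-I_m)$ in a suitable basis.

Let $r\ge2$. Then $[P_1,P_2]=2P_1P_2\ne0$, so $n=4$ by Lemma 2. For every unit vector $u$, the vectors $P_\alpha u$ are orthonormal by (10), and hence
$$\phi(u,P_\alpha u)=t_\alpha\nu_\alpha .$$
Given $\alpha\ne\beta$, choose a unit vector $e_1$ with $P_\alpha e_1=e_1$, and put $e_2=P_\beta e_1$. Then $P_\alpha e_2=-e_2$, so
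$$\phi_{11}=t_\alpha\nu_\alpha,\qquad\phi_{22}=-t_\alpha\nu_\alpha,\qquad\phi_{12}=t_\beta\nu_\beta .$$
Since $\nabla\phi=0$, formula (3) with $\nu=\nu_\alpha$ gives $\kappa_{12}=0$, that is,
$$t_\alpha^2+2t_\beta^2=1 .$$
Exchanging $\alpha$ and $\beta$ shows that every $t_\alpha^2$ equals $1/3$. As $\sum t_\alpha^2=1$, we get $r=3$.

Finally, take a unit vector $u$ with $P_1u=u$. The unit vectors
$$u,\qquad P_2P_3u,\qquad P_2u,\qquad P_3u$$
are eigenvectors of $P_1$ with eigenvalues $1,1,-1,-1$, and $\langle u,P_2P_3u\rangle=\langle P_2u,P_3u\rangle=0$. So they form an orthonormal basis. The relations (10) determine the matrices of $P_1,P_2,P_3$ in this basis. ∎

## 5. Proof of the Theorem

**The models.** For the pair $(n,r)$ of Lemma 3, consider the submanifold $M_r\subset S^{n+r}(1)$ given by
$$M_0=S^n(1),\qquad M_1=S^m(1/\sqrt2)\times S^m(1/\sqrt2),\qquad M_3=\mathbb CP^2 .$$
These are compact, simply connected, embedded and minimal, with Ricci curvature $n-1$, $n-2$ and $2$ respectively.

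For completeness, $M_3$ is the set of matrices $\sqrt{3/2}\,(zz^*-\frac13I)$, with $z\in\mathbb C^3$ and $|z|=1$, in the unit sphere of the traceless Hermitian $3\times3$ matrices. The induced metric is three times the Fubini–Study metric of holomorphic curvature $4$. The stabilizer of a point in $U(3)$ fixes only multiples of the position vector, so the mean curvature vector in $S^7$ vanishes.

Realize $S^{n+r}(1)$ as a totally umbilic submanifold of $F^{n+p}(c)$ with mean curvature $H$. If $H=0$, then $c=1$ and we take a great sphere. If $H>0$, then $c<1$ and $p\ge r+1$, and we take a distance sphere of intrinsic curvature $1$ in a totally geodesic $F^{n+r+1}(c)$.

Now $M_r\subset F^{n+p}(c)$ has parallel mean curvature vector of length $H$ and satisfies the hypothesis of the Theorem. So (9) and Lemma 3 apply to it. Its rank is $r$, because by (1) the three cases of Lemma 3 are distinguished by curvature:

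- rank $0$ gives constant sectional curvature $1$, which excludes it for $M_1$ and $M_3$;
- rank $1$ gives a plane of curvature $0$, which excludes it for $M_3$;

and the rank cannot exceed the codimension $r$ of $M_r$ in $S^{n+r}(1)$.

The isometry group of $F^{n+p}(c)$ is transitive on orthonormal frames. By Lemma 3, we can therefore move $M_r$ so that it passes through $f(x)$ with the same tangent space and the same second fundamental form as $f$.

**Comparison.** Let $\gamma$ be a unit-speed geodesic of $M$ starting at $x$. Along $\gamma$, take orthonormal frames $(e_i)$ and $(\nu_\alpha)$ that are parallel for the tangent and normal connections, with $e_1=\gamma'$. Since $\nabla h=0$, the components $h^\alpha_{ij}$ are constant along $\gamma$. With $\bar\nabla$ the ambient connection, the Gauss and Weingarten formulas read
$$(f\circ\gamma)'=e_1,\qquad \bar\nabla_t e_i=\sum_\alpha h^\alpha_{1i}\,\nu_\alpha,\qquad \bar\nabla_t\nu_\alpha=-\sum_i h^\alpha_{1i}\,e_i .$$
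This is a first-order ODE for a point of $F^{n+p}(c)$ together with a frame. The geodesic of $M_r$ with the same initial point and frame solves the same initial value problem, so the two curves coincide.

Both manifolds are complete and connected, so these geodesics cover them, and $f(M)=M_r$. Thus $f:M\to M_r$ is a local isometry between compact manifolds, hence a covering map. Since $M_r$ is simply connected, $f$ is an isometry onto $M_r$.

Undoing the rescaling gives the three cases of the Theorem. In the second and third cases $\mathrm{Ric}=(n-2)k$, which proves the last assertion. ∎
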